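# A short proof of the $\varepsilon^{-4}$ lifespan for two-dimensional gravity water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that two-dimensional deep-water gravity waves with Sobolev data of size $\varepsilon$, and no localization, exist for a time $c\varepsilon^{-4}$. We give a short proof in which the only estimates quoted from water wave theory are those of the local existence theorem. In particular we prove the quartic energy inequality, using one commutator identity and one elementary bound for Toeplitz operators.

## 1. Introduction

The fluid occupies $\{y<h(x,t)\}$, and $\psi$ is the trace of the velocity potential. With $G(h)$ the Dirichlet–Neumann operator, the equations are

$$h_t=G(h)\psi,\qquad \psi_t=-h-\tfrac12\psi_x^2+\frac{(G(h)\psi+h_x\psi_x)^2}{2(1+h_x^2)}.\tag{1}$$

Let $(U,B)$ be the velocity at the surface, so that $\psi_x=U+Bh_x$. Let $w=\psi-T_Bh$ be the good unknown, where $T_B$ is the paraproduct. Write $\Lambda=|D|^{1/2}$, and $\|\cdot\|_\sigma$ for the $H^\sigma$ norm.

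**Theorem 1.** *Let $s\ge15$ be real. There is $c>0$ such that, if $h_0\in H^s(\mathbb R)$, $\Lambda\psi_0\in H^{s-1/2}(\mathbb R)$ and*

$$\|h_0\|_s+\|\Lambda w_0\|_s=\varepsilon<c,$$

*then (1) has a solution on $[0,T]$, $T=c\varepsilon^{-4}$, with*

$$h,\ \Lambda w,\ \psi-\psi_0\in C([0,T];H^s),\qquad \Lambda\psi\in C([0,T];H^{s-1/2}).$$

**Theorem 2.** *The same holds for data of period $\ell\ge1$, with $T=c\min(\varepsilon^{-4},\ell^{1/2}\varepsilon^{-2})$ and $c$ independent of $\ell$.*

### Previous results

For $s>17.5$, Theorem 1 is the main theorem of Zheng [Z], and Theorem 2 contains the periodic bounds proved there. For $\ell\le\varepsilon^{-2}$, Zheng also quotes the known lifespan $\varepsilon^{-3}$ (Berti–Feola–Pusateri [BFP], Wu [W20]), which we do not reprove. Deng–Ionescu–Pusateri [DIP] later reached the longer lifespan $\varepsilon^{-6}$ on the line. Their argument is much longer and rests on a quintic energy inequality.

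Zheng combines a quartic energy inequality with an $L^4_tL^\infty_x$ Strichartz estimate. His proof imports:

- the energy inequality from the memoir of Alazard–Delort [AD];
- the tame expansions of $G(h)$, also from [AD];
- a theorem on singular bilinear multipliers from Germain–Masmoudi–Shatah [GMS].

Other proofs of quartic energy inequalities use nonlinear changes of coordinates and singular integrals on the interface [W09, IP], or normal form corrections to the energy and Coifman–Meyer estimates [HIT, AIT].

### What is new

The new contribution is the proof. We keep Zheng's bootstrap, but use none of these results. In holomorphic coordinates we write the equations exactly as

$$\mathcal DW=-V,\qquad \mathcal DV=LW+F.$$

Here $\mathcal D$ is a time derivative compatible with the $\dot H^{1/2}$ inner product, and $L$ is symmetric and positive. The commutator $[\mathcal D,L]$ has quadratic coefficients, and $F$ is cubic and as smooth as $V$. So we can differentiate with powers of $L$, and the ordinary wave energy satisfies the quartic inequality with no correction term. The normal form needed for the Strichartz estimate is a one-line operator identity. There is no paralinearization, no expansion of $G(h)$, and no division by resonance functions.

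Several ingredients are known. The operator $\mathcal D$, and formula (10) below with $j$ in place of $\gamma$, come from Wu [W20], who differentiates with powers of $\mathcal D$. The normal form is that of Hunter–Ifrim–Tataru [HIT], which is the first-order version of Wu's change of coordinates [W09].

## 2. The equations

### Quoted facts

Let $P$ be the projection onto negative frequencies, and $\bar P=I-P$. Call $f$ *holomorphic* if its spectrum lies in $(-\infty,0]$. Then $if'=|D|f$, where $f'=\partial f=\partial_\alpha f$.

Let $\alpha+W(\alpha,t)$ be the boundary value of the conformal map from the lower half-plane onto the fluid. Let $Q$ be the complex potential in this parametrization. Thus $W,Q$ are holomorphic and, with $\chi=\alpha+\operatorname{Re}W$,

$$\operatorname{Im}W=h\circ\chi,\qquad \operatorname{Re}Q=\psi\circ\chi,\qquad R:=\frac{Q'}{1+W'}=(U-iB)\circ\chi.\tag{2}$$

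Set

$$Y=\frac{W'}{1+W'},\qquad 1+j=|1-Y|^2,\qquad V=P\big((1+j)Q'\big)=R-P(R\bar Y),$$

$$b=2\operatorname{Re}V,\qquad D_t=\partial_t+b\partial .$$

For $\|W'\|_{L^\infty}<1$, system (1) is equivalent to

$$D_tW=\bar R-b,\qquad D_tQ=iW+\bar P|R|^2;\tag{3}$$

see [HIT, §1 and Appendix A]. The physical energy is conserved:

$$E_0=\int(\operatorname{Im}W)^2(1+\operatorname{Re}W')\,d\alpha+\|\Lambda\operatorname{Re}Q\|_0^2 .$$

**Local existence.** *Let $s\ge5$. Take data with $(W,R,\Lambda Q)\in H^s\times H^{s-1/2}\times L^2$ and $\|W\|_5+\|R\|_{4.5}$ small. Then (3) has a local solution, continuous in that space. It can be continued as long as $\|W\|_5+\|R\|_{4.5}$ stays small.*

This is Wu's theorem [W97], in the form [W19, Theorem 2.3]. See also the local well-posedness theorem of [AIT], which covers all real $s$ on both the line and the circle. These references solve the differentiated system for $(W',R)$. One recovers $W$ and $Q$ by integrating (3) in time, since (3) gives $W_t,Q_t\in C_tL^2$.

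### Algebra

Define the real functions $a$ and $M$ by

$$ia=R\bar R'-\partial\bar P|R|^2=P(R\bar R')-\bar P(\bar RR'),\tag{4}$$

$$M=2\operatorname{Re}\big((1-\bar Y)R'\big)-b'=2\operatorname{Re}\big(\partial P(R\bar Y)-R'\bar Y\big)=2\operatorname{Re}P(R\bar Y'-Y\bar R').\tag{5}$$

Differentiating (3) gives the standard equations

$$D_tR=i(1+a)Y-ia,\qquad D_tY=(1-Y)M-(1+j)R'.\tag{6}$$

Hence $D_tj=(1+j)(b'-M)$. Define $\gamma$ by $1+\gamma=(1+a)(1+j)$. Then

$$\mu:=D_t\gamma-(1+\gamma)b'=(1+j)D_ta-(1+\gamma)M.\tag{7}$$

Note that $\mu$ has no linear part.

On holomorphic functions define the operators

$$X_uf=P(uf'),\qquad \mathcal D=\partial_t+X_b,\qquad L=i(\partial+X_\gamma).$$

**Lemma 1.** *We have*

$$\mathcal DQ=iW,\qquad \mathcal DW=-V=-(\partial+X_j)Q,\qquad \mathcal DV=LW+F,\tag{8}$$

*where*

$$F=P\Big[ia\bar Y-R\,\overline{(Y_t+R')}-bR\bar Y'+b\,\partial\bar P(R\bar Y)\Big].\tag{9}$$

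*For holomorphic $f$, the commutator $K=[\mathcal D,L]$ is given by*

$$Kf=iP\Big[\mu f'-b\,\partial\bar P(\gamma f')+\gamma\,\partial\bar P(bf')\Big].\tag{10}$$

*Proof.* The first two equations in (8) are the projections of (3). For any $g$, the relation $P+\bar P=I$ gives

$$\mathcal DPg=PD_tg-P(b\,\partial\bar Pg),\qquad D_tPg=\mathcal DPg+\bar P(b\,\partial Pg).\tag{11}$$

Take $g=R(1-\bar Y)$, so that $Pg=V$. By (6) and $Y(1-\bar Y)=(1+j)W'$,

$$D_tg=i(1+\gamma)W'-ia+ia\bar Y-R\bar Y_t-bR\bar Y'.$$

Since $P(ia)=P(R\bar R')$, we obtain the third equation in (8), with $F$ as in (9).

Next take $g=i(1+\gamma)f'$ in (11), and use $\mathcal Df=D_tf-\bar P(bf')$:

$$\mathcal DLf=iP\big[D_t((1+\gamma)f')-b\,\partial\bar P(\gamma f')\big],$$

$$L\mathcal Df=iP\big[(1+\gamma)(D_tf)'-\gamma\,\partial\bar P(bf')\big].$$

Subtracting gives (10). ∎

## 3. Size of the coefficients

We use the standard product estimates

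$$\|uv\|_\sigma\lesssim\|u\|_{L^\infty}\|v\|_\sigma+\|u\|_\sigma\|v\|_{L^\infty},\qquad \|uv\|_\sigma\lesssim\min(\|u\|_{C^k},\|u\|_k)\,\|v\|_\sigma,\tag{12}$$

where $k\ge1$ is an integer and $0\le\sigma\le k$. We also use

$$\|\partial Pu\|_{C^k}+\|\partial\bar Pu\|_{C^k}\lesssim\|u\|_{C^{k+2}}\qquad(k\ge0).\tag{13}$$

This follows from $2\partial P=\partial-i|D|$ and

$$|D|u(\alpha)=\frac1\pi\int_0^\infty\frac{2u(\alpha)-u(\alpha+y)-u(\alpha-y)}{y^2}\,dy .$$

The next lemma is the reason that no derivatives are lost.

**Lemma 2.** *If $g$ is holomorphic and $0\le\sigma<k$, with $k$ an integer, then*

$$\text{(a)}\ \ \|P(u\bar g)\|_\sigma\le\|u\|_\sigma\|g\|_{L^\infty},\qquad\text{(b)}\ \ \|P(u\bar g)\|_\sigma\lesssim\|u\|_{C^k}\|g\|_0 .$$

*Proof.* Let $P_\lambda$ project onto frequencies $\xi<-\lambda$. By Fubini,

$$\|Pf\|_\sigma^2=\|Pf\|_0^2+\int_0^\infty\|P_\lambda f\|_0^2\;d\big[(1+\lambda^2)^\sigma\big].$$

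Multiplication by $\bar g$ can only raise frequencies. So $P_\lambda(u\bar g)=P_\lambda(u_\lambda\bar g)$ whenever $u-u_\lambda$ has spectrum in $[-\lambda,\infty)$, and then $\|P_\lambda(u\bar g)\|_0\le\|u_\lambda\bar g\|_0$.

For (a), take $u_\lambda=P_\lambda u$. For (b), take $u_\lambda=u-\rho(D/\lambda)u$, where $\rho\in C_c^\infty(-1,1)$ equals $1$ near $0$, and use $\|u_\lambda\|_{L^\infty}\lesssim(1+\lambda)^{-k}\|u\|_{C^k}$. ∎

Now fix a solution given by the local theory with $s\ge15$. Put $\phi=2\operatorname{Re}W$ and

$$N(t)=\|W\|_{14}+\|R\|_{13.5}+\|\Lambda Q\|_0,\qquad \delta(t)=\|(\phi,W',Q')\|_{C^9}.$$

In Sections 3–5 we assume $N\le\nu$, where $\nu$ is a small absolute constant. Then $\delta\lesssim N$. Write $u\in\mathcal O$ if

$$\|u\|_{13}\lesssim N\quad\text{and}\quad\|u\|_{C^9}\lesssim\delta .$$

**Lemma 3.** *The functions $\phi,W',Q',Y,j,R,V,b,a,\gamma,D_tR$ belong to $\mathcal O$. Moreover*

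$$\|V-R\|_{13.5}+\|a\|_{13.5}\lesssim\delta N,\tag{14}$$

$$\|\mu\|_{13}\lesssim\delta N,\qquad\|\mu\|_{C^6}\lesssim\delta^2,\qquad\|F\|_{13.5}\lesssim\delta^2N.\tag{15}$$

*Proof.* Since $H^{13}$ and $C^9$ are Banach algebras, $\phi,W',Q',Y,j,R\in\mathcal O$. Lemma 2(a), applied to $V-R=-P(R\bar Y)$ and to $a=2\operatorname{Im}P(R\bar R')$, gives (14). Sobolev embedding then gives $V,b,a\in\mathcal O$, and so $\gamma,D_tR\in\mathcal O$. It also follows that $\|b\|_{13.5}\lesssim N$ and $\|R_t\|_{C^8}\lesssim\delta$.

By (13), the first formula in (4) and the middle formula in (5),

$$\|a\|_{C^7}+\|a_t\|_{C^6}+\|M\|_{C^7}\lesssim\delta^2 .$$

Hence $\|\mu\|_{C^6}\lesssim\delta^2$ by (7), and $\|Y_t+R'\|_{L^\infty}\lesssim\delta^2$ by (6).

Lemma 2(a) and the last formula in (5) give $\|M\|_{13}\lesssim\delta N$. By (11) with $g=R\bar R'$,

$$D_ta=2\operatorname{Im}\Big(P\big[(D_tR)\bar R'+R\bar R_t'+bR\bar R''-b\,\partial\bar Pg\big]+\bar P(b\,\partial Pg)\Big).$$

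Lemma 2(a) applies to each term, after conjugating the last one. Together with (13) it gives $\|D_ta\|_{13}\lesssim\delta N$. Thus $\|\mu\|_{13}\lesssim\delta N$.

Finally, Lemma 2(a) applies to each term of (9):

$$\begin{aligned}\|F\|_{13.5}\le{}&\|a\|_{13.5}\|Y\|_{L^\infty}+\|R\|_{13.5}\|Y_t+R'\|_{L^\infty}\\&+\|bR\|_{13.5}\|Y'\|_{L^\infty}+\|b\|_{13.5}\|\partial\bar P(R\bar Y)\|_{L^\infty}.\end{aligned}$$

Each summand is $O(\delta^2N)$ by (12)–(14) and the bounds above. ∎

## 4. The energy inequality

**Proposition 4.** $N(t)\lesssim N(0)\exp\big(C\int_0^t\delta^2\big)$.

*Proof.* **Step 1: bounds for $L$ and $K$.** Since $L=i\partial+iX_\gamma$ and $\gamma\in\mathcal O$, expanding $L^k$ and using (12) gives, for $\sigma\ge0$,

$$\|L^kf-(i\partial)^kf\|_\sigma\lesssim\begin{cases}N\|f\|_{\sigma+k},&\sigma+k\le14,\\ \delta\,\|f\|_{\sigma+k},&\sigma+k\le10.\end{cases}\tag{16}$$

In particular, $L^k:H^{\sigma+k}\to H^\sigma$ is bounded for $\sigma+k\le14$.

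For $K$ we have two bounds:

$$\|Kf\|_\sigma\lesssim\delta^2\|f\|_{\sigma+1}+\delta N\|f'\|_{C^2}\qquad(0\le\sigma\le13),\tag{17}$$

$$\|Kf\|_\sigma\lesssim\delta^2\|f\|_{\sigma+1}\qquad(0\le\sigma\le6).\tag{18}$$

For the term $\mu f'$ in (10), both follow from (12) and (15). The other two terms have the form $P(u\,\partial\bar P(vf'))$ with real $u,v\in\mathcal O$. By Lemma 2(a) and (13), their $H^\sigma$ norm is $\lesssim\|u\|_\sigma\|vf'\|_{C^2}$, which proves (17). If $\sigma\le6$, two applications of Lemma 2(b) bound it by $\|u\|_{C^7}\|v\|_{C^2}\|f'\|_0$, which proves (18).

**Step 2: the differentiated system.** Put $W_*=L^{13}W$ and $V_*=L^{13}V$. By (8),

$$\mathcal DW_*=-V_*+F_1,\qquad \mathcal DV_*=LW_*+F_2,$$

where $F_1=[\mathcal D,L^{13}]W$ and $F_2=[\mathcal D,L^{13}]V+L^{13}F$. We claim that

$$\|F_1\|_1+\|F_2\|_{1/2}\lesssim\delta^2N.\tag{19}$$

The term $L^{13}F$ is covered by (15). Since $[\mathcal D,L^{13}]=\sum_{k=0}^{12}L^{12-k}KL^k$, it remains to show

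$$\|KL^kf\|_{\tau-k-1}\lesssim\delta^2N\qquad\text{for }(f,\tau)=(W,14),\ (V,13.5),\quad0\le k\le12 .$$

We have $\|L^kf\|_{\tau-k}\lesssim N$. If $k\ge7$, use (18). If $k\le6$, use (17), noting that by (16)

$$\|(L^kf)'\|_{C^2}\lesssim\|f'\|_{C^8}+\|L^kf-(i\partial)^kf\|_4\lesssim\delta .$$

This proves (19).

**Step 3: the energy.** For holomorphic $f,g$, let $\langle f,g\rangle=\operatorname{Re}\int if'\bar g\,d\alpha$. This is the real $\dot H^{1/2}$ inner product, and

$$\langle Lf,g\rangle=\operatorname{Re}\int(1+\gamma)f'\bar g',\qquad\langle X_bf,g\rangle=\operatorname{Im}\int bf'\bar g' .$$

So $L$ is symmetric and $X_b$ is antisymmetric. In particular,

$$\tfrac d{dt}\langle f,g\rangle=\langle\mathcal Df,g\rangle+\langle f,\mathcal Dg\rangle .$$

Define

$$E=E_0+\langle LW_*,W_*\rangle+\langle V_*,V_*\rangle .$$

Because $s\ge15$, the equations give $W_*\in C_tH^2\cap C^1_tH^1$ and $V_*\in C_tH^{3/2}\cap C^1_tH^{1/2}$. So we may differentiate $E$. The terms $\pm2\langle LW_*,V_*\rangle$ cancel, and (18), (19) give

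$$\frac{dE}{dt}=\langle KW_*,W_*\rangle+2\langle LW_*,F_1\rangle+2\langle V_*,F_2\rangle=O(\delta^2N^2).$$

It remains to compare $E$ with $N^2$. We have

$$E^{1/2}\approx\|W\|_0+\|\Lambda Q\|_0+\|W_*'\|_0+\|\Lambda V_*\|_0 .$$

By (14) and (16), the last two terms equal $\|W\|_{\dot H^{14}}+\|R\|_{\dot H^{13.5}}+O(N^2)$. Since $\|R-Q'\|_0\lesssim N^2$, the frequencies $|\xi|\le1$ of $R$ are controlled by $\|\Lambda Q\|_0+O(N^2)$. Hence $E\approx N^2$, and Gronwall's inequality finishes the proof. ∎

## 5. The dispersive inequality

We recall the Strichartz estimate

$$\|e^{\pm it\Lambda}f\|_{L^4_tL^\infty}\lesssim\|f\|_{1/2}.\tag{20}$$

At frequency $|\xi|\approx1$, van der Corput's lemma and integration by parts bound the kernel by

$$C(1+|t|)^{-1/2}\Big(1+\frac{|\alpha|}{1+|t|}\Big)^{-2}.\tag{21}$$

The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality then give an $L^2\to L^4_tL^\infty$ bound. By scaling, its norm at frequency $\lambda$ is $O(\lambda^{3/8})$. Summing over dyadic $\lambda$ gives (20).

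**Proposition 5.** $\|\delta\|_{L^4(0,t)}\lesssim N(0)+\int_0^t\delta^2N$.

*Proof.* Let $S=I-X_\phi$. If $d$ is either $\partial_t$ or $\partial$, then $[d,X_\phi]=X_{d\phi}$. So for any $u$,

$$dS-S(d+X_u)=X_\phi X_u-X_{u+d\phi}.$$

Call this operator $\mathcal C_0$ when $(d,u)=(\partial_t,b)$, and $\mathcal C_1$ when $(d,u)=(\partial,j)$. By the first two equations in (8), the functions $\tilde W=SW$ and $\tilde Q=SQ$ satisfy

$$\tilde W_t+\tilde Q'=\mathcal C_0W+\mathcal C_1Q,\qquad\tilde Q_t-i\tilde W=\mathcal C_0Q.\tag{22}$$

In both cases $u+d\phi$ is quadratic. Indeed, (3) and $W'-Y=W'Y$ give

$$b+\phi_t=2\operatorname{Re}P(R\bar Y)-b\phi',\qquad j+\phi'=2\operatorname{Re}(W'Y)+|Y|^2 .$$

So the right sides of (22) are finite sums of terms

$$P\big(u_1\,\partial^m\Pi(u_2u_3)\big),\qquad u_i\in\mathcal O,\quad m\in\{0,1\},\quad\Pi\in\{I,P,\bar P\}.$$

Each such term is $O(\delta^2N)$ in $H^{11}$. By Leibniz's rule, it suffices to bound $\partial^{k_1}u_1\cdot\Pi(\partial^{k_2}u_2\,\partial^{k_3}u_3)$ in $L^2$ when $k_1+k_2+k_3\le12$. Choose $\theta_i>k_i/13$ with $\theta_1+\theta_2+\theta_3=1$. The Gagliardo–Nirenberg inequality gives

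$$\|\partial^{k_i}u_i\|_{L^{2/\theta_i}}\lesssim\|u_i\|_{L^\infty}^{1-\theta_i}\|u_i\|_{13}^{\theta_i}\lesssim\delta^{1-\theta_i}N^{\theta_i}.$$

Since $\Pi$ is bounded on $L^p$ for $1<p<\infty$, Hölder's inequality gives the bound $\delta^2N$.

Therefore $z_\pm=\tilde W\pm\Lambda\tilde Q$ satisfy

$$\|(\partial_t\mp i\Lambda)z_\pm\|_{10.5}\lesssim\delta^2N,\qquad\|z_\pm(0)\|_{10.5}\lesssim N(0).$$

We have $2\tilde W=z_++z_-$ and $2i\tilde Q'=\Lambda(z_+-z_-)$. Duhamel's formula and (20) now give

$$\|\tilde W\|_{L^4C^{10}}+\|\tilde Q'\|_{L^4C^9}\lesssim N(0)+\int_0^t\delta^2N .$$

Finally, $\|X_\phi W\|_{11}+\|X_\phi Q\|_{11}\lesssim\delta N$ by (12). Hence

$$\delta\lesssim\|\tilde W\|_{C^{10}}+\|\tilde Q'\|_{C^9}+\delta N,$$

and the last term is absorbed because $N\le\nu$. ∎

## 6. Proof of Theorem 1

### The bootstrap

Take data for (3) with $(W,R,\Lambda Q)\in H^s\times H^{s-1/2}\times L^2$ and $N(0)\lesssim\varepsilon$. As long as $N\le\nu$ and $\int_0^t\delta^2\le1$, Proposition 4 gives $N\le C\varepsilon$. Proposition 5 then gives $\|\delta\|_{L^4(0,t)}\le C\varepsilon$. Consequently

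$$\int_0^t\delta^2\le t^{1/2}\|\delta\|_{L^4(0,t)}^2\le C^2t^{1/2}\varepsilon^2 .$$

If $\varepsilon<c$ and $t\le c\varepsilon^{-4}$, with $c$ small, both assumptions are strictly improved. By continuity and the continuation criterion, the solution exists on $[0,c\varepsilon^{-4}]$ and is continuous in $H^s\times H^{s-1/2}\times L^2$.

It remains to translate the hypothesis and the conclusion through (2).

### Two facts for the change of variables

The first is the standard composition theorem [IKT]. For $\sigma>3/2$, the maps $(f,\zeta)\mapsto f\circ(\mathrm{id}+\zeta)^{\pm1}$ are continuous from $H^\sigma\times\{\zeta\in H^\sigma:\inf\zeta'>-1\}$ to $H^\sigma$. Being linear in $f$, they are uniformly bounded operators when $\|\zeta\|_\sigma$ is small.

The second concerns $w$. The paraproduct has a bounded symbol $\varphi(\xi_1,\xi_2)$, with $|\xi_1|\lesssim|\xi_2|$ on the support of $\varphi$ and $|\xi_2|\lesssim1+|\xi_1|$ on the support of $1-\varphi$. By Young's inequality, for $\sigma\ge0$,

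$$\|T_fg\|_\sigma\lesssim\|f\|_1\|g\|_\sigma,\qquad\|fg-T_fg\|_\sigma\lesssim\|f\|_\sigma\|g\|_1 .$$

Put $\Gamma f=fh_x-T_fh_x-T_{f_x}h$. Then

$$w_x=U+\Gamma B,\qquad\|\Gamma f\|_\sigma\lesssim\|h\|_s\|f\|_\sigma\quad(2\le\sigma\le s).\tag{23}$$

### The data

We drop the subscript $0$. Let $H$ be the Hilbert transform, normalized by $2P=I+iH$. The map $\eta\mapsto h\circ(\mathrm{id}-H\eta)$ preserves a ball $\{\|\eta\|_s\le C\varepsilon\}$ of real functions. It is a contraction in the $L^2$ metric, in which the ball is complete.

Let $\eta$ be the fixed point and $W=2iP\eta$. Then $\|W\|_s\lesssim\varepsilon$ and $\operatorname{Im}W=h\circ\chi$. The holomorphic extension of $\alpha+W$ has derivative close to $1$, so it maps the lower half-plane conformally onto the fluid.

Define $Q$ and $R$ by (2). Since $\psi_x\in H^{s-1}$, we have $R,U,B\in H^{s-1}$. Since $R$ is holomorphic,

$$B=\mathcal HU,\qquad\text{where }\mathcal Hf=-\big(H(f\circ\chi)\big)\circ\chi^{-1}.$$

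Thus $(I+\Gamma\mathcal H)U=w_x$. The operator $\Gamma\mathcal H$ has norm $O(\varepsilon)$ on both $H^{s-1}$ and $H^{s-1/2}$. The Neumann series therefore gives

$$\|(U,B)\|_{s-1/2}\lesssim\|w_x\|_{s-1/2}\lesssim\varepsilon,$$

and so $\|R\|_{s-1/2}\lesssim\varepsilon$.

By its double-integral formula, the $\dot H^{1/2}$ norm changes by at most a constant factor under the bi-Lipschitz map $\chi$. Hence

$$\|\Lambda Q\|_0\lesssim\|\Lambda\psi\|_0\le\|\Lambda w\|_0+\|T_Bh\|_{1/2}\lesssim\varepsilon .$$

So the bootstrap applies.

### The solution

Since $N\lesssim\varepsilon$ on $[0,T]$, the surface stays a graph, and (2) defines a solution of (1). By the composition theorem, $h\in C_tH^s$ and $U,B\in C_tH^{s-1/2}$.

Then $\psi_x=U+Bh_x\in C_tH^{s-1}$. Also $\psi_t\in C_tL^2$ by (1), because $G(h)\psi=B-Uh_x$. Hence $\psi-\psi_0\in C_tH^s$ and $\Lambda\psi\in C_tH^{s-1/2}$.

Finally, $w_x\in C_tH^{s-1/2}$ by (23), and $\Lambda w=\Lambda\psi-\Lambda T_Bh\in C_tL^2$. So $\Lambda w\in C_tH^s$. ∎

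## 7. Proof of Theorem 2

On $\mathbb R/\ell\mathbb Z$, let $P$ and $\bar P$ each take half of the zero mode. Then (3) holds, and $\operatorname{Re}W$ has mean zero [HIT, §1 and Appendix A].

All the inequalities used above, except (20), are uniform in $\ell\ge1$. For the Sobolev, product, Gagliardo–Nirenberg and composition estimates this follows from a partition of unity at unit scale. The $L^p$ bound for $P$ is scale invariant, and the proofs of (13) and Lemma 2 are unchanged. Two changes remain.

First, (8) and (22) now hold up to additive functions of $t$. These are annihilated by $L$, so Section 4 is unaffected. In Section 5 we discard the zero mode of (22). This loses nothing, because $\phi$, $W'$ and $Q'$ have mean zero.

Second, (20) changes. Rescale a nonzero dyadic frequency $\lambda$ to $1$. The period becomes $\lambda\ell\gtrsim1$, and the time $T$ becomes $\lambda^{1/2}T$. By (21), the periodized kernel is $O((1+|t|)^{-1/2})$ for $|t|\le\lambda\ell$. Summing over time intervals of that length and scaling back gives the $L^2\to L^4([0,T];L^\infty)$ bound

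$$C\lambda^{3/8}\Big(1+\frac{T}{\lambda^{1/2}\ell}\Big)^{1/4}\le C(\lambda^{3/8}+\lambda^{1/4})(1+T/\ell)^{1/4}.$$

So (20) holds on $[0,T]$ for mean-zero $f$, with the extra factor $(1+T/\ell)^{1/4}$. The bootstrap now gives

$$\int_0^t\delta^2\lesssim\big(t^{1/2}+t\,\ell^{-1/2}\big)\varepsilon^2,$$

and it closes for $t\le c\min(\varepsilon^{-4},\ell^{1/2}\varepsilon^{-2})$. ∎
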